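\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The fusion rules of $A_u(F)$]{A direct proof of the fusion rules of the free unitary quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica classified the irreducible representations of the quantum groups $A_u(F)$, proved that the fundamental character is circular, and embedded $A_u(F)_{red}$ into $C(\mathbb T)*_{red}A_o(F)$ when $F\bar F\in\mathbb RI_n$. We give a short proof of this theorem, for all $F$ at once. Irreducibility comes from certain linear forms, written down directly from the defining relations. We use no Tannaka duality, no partitions or moment counts, no diamond lemma, and no prior knowledge of the representations of $A_o(F)$ or $SU(2)$.
\end{abstract}

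\maketitle

\section*{Introduction}

A unitary representation of a compact group on a space $K\neq0$ is irreducible as soon as every projection of $K$ can be obtained by applying a linear form to its coefficients. The same holds for the compact quantum groups of Woronowicz \cite{wo1}. When such a quantum group is given by generators and relations, a linear form is just an assignment of numbers to the monomials which respects the relations, and one can try to write the required forms by hand.

We do this here for the universal quantum groups $A_u(F)$ of Van Daele and Wang \cite{vwa}. Their relations say that two particular vectors are invariant. Starting from a subspace $L$ of a would-be irreducible representation, we insert these vectors repeatedly, in all possible positions. The orthogonal projections onto the resulting spaces turn out to be the values of a linear form, and this form produces the projection onto $L$. The main theorem of Banica's paper \cite{ba2} follows quickly from this observation.

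\section{Definitions, and statement of the theorem}

This section contains the statement, a comparison with the earlier proofs, and the list of the general facts that will be used. Throughout, $n\geq2$ and $F\in GL(n,\mathbb C)$.

\begin{definition}
$A_u(F)$ is the universal $C^*$-algebra on the entries of an $n\times n$ matrix $u$ such that $u$ and $F\bar uF^{-1}$ are unitary. When $F\bar F\in\mathbb RI_n$, $A_o(F)$ is the universal $C^*$-algebra on the entries of a unitary $n\times n$ matrix $v$ such that $v=F\bar vF^{-1}$.
\end{definition}

Both are compact matrix quantum groups, with fundamental representations $u,v$.

\medskip

{\bf Notations.} $\mathbb N*\mathbb N$ is the monoid of words in two letters $\alpha,\beta$. The empty word is $e$, and $l(x)$ is the length of $x$. The word $\bar x$ is obtained by reading $x$ backwards and exchanging $\alpha$ and $\beta$.

\medskip

We will prove the following result, which is Theorem 1 in \cite{ba2}:

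\begin{theorem}[Banica]
Let $n\geq2$ and $F\in GL(n,\mathbb C)$.
\begin{enumerate}
\item The classes of irreducible representations of $A_u(F)$ form a family $(r_x)_{x\in\mathbb N*\mathbb N}$, with $r_e=1$, $r_\alpha=u$, $r_\beta=\bar u$, $\bar r_x=r_{\bar x}$ and:
$$r_x\otimes r_y=\sum_{x=ag,\ y=\bar gb}r_{ab}$$

\item The algebra generated by the characters is the free $*$-algebra on $\chi(u)$.

\item $\chi(u)/2$ is circular for the Haar measure.

\item If $F\bar F\in\mathbb RI_n$, then $u_{ij}\to zv_{ij}$ embeds $A_u(F)_{red}$ into $C(\mathbb T)*_{red}A_o(F)$, where $z$ is the coordinate function on $\mathbb T$.
\end{enumerate}
\end{theorem}

The assumption $n\geq2$ is implicit in \cite{ba2}. At $n=1$ we have $A_u(F)=C(\mathbb T)$, so (1), (2), (3) fail, while (4) only says that $zv$ has infinite order in $\mathbb Z*\mathbb Z_2$.

Three kinds of proofs are known, for all or part of this statement:

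\medskip

-- The original one applies Tannaka duality \cite{wo2} to both $A_o(F)$ and $A_u(F)$. It treats $A_o(F)$ by comparison with $SU(2)$ \cite{ba1}, settles the case $F\bar F\in\mathbb RI_n$ with the polar decomposition of circular variables, and reaches the general case by comparing moments.

-- The algebraic ones, which cover larger classes of Hopf algebras, rely on the diamond lemma. Bichon \cite{bic} reduces to $n=2$ by a monoidal equivalence and then uses $SL_q(2)$, and Chirvasitu \cite{chi} works with a basis of reduced monomials. See also \cite{bri}.

-- The shortest route to (1) that we know of starts with Malacarne's proof of Tannaka duality \cite{mal}, describes all the intertwiners by noncrossing pairings, and extracts the irreducible representations from this description, as Freslon and Weber do for the easy quantum groups \cite{fwe}, \cite{fre}.

\medskip

Our proof is closest to the third one. The difference is that we never determine the intertwiners between tensor powers. The duality theorem, with its bicommutant argument, and the calculus of partitions are together replaced by Proposition 1 below, which we have not found in the literature.

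The other ingredients are known, and are proved here in a few lines each. Lemma 1 is essentially contained in Lemmas 5 and 6 of \cite{ba2}, and a similar reordering of morphisms is used in \cite{rvb}. Lemma 2 is the elementary part of the description of linear forms by commutants in \cite{mal}. The spaces $K_x$ are the usual models for the irreducible representations (cf. \cite{chi}, \cite{fwe}); for $A_o(F)$ they are the ranges of the Jones--Wenzl projections. The operators $W_x$ in section 4 are the Wick products of free probability. The splitting into blocks used for (4) goes back to a remark in section 4 of \cite{ba2}, developed in \cite{bic}.

\medskip

The plan is as follows:

-- $2^{nd}$ section: we construct the linear forms.

-- $3^{rd}$ section: we deduce the list of irreducible representations.

-- $4^{th}$ section: we prove Theorem 1.

\medskip

{\bf Notations and Reminders:}

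\medskip

{\em (A) Matrices.} $H=\mathbb C^n$ has standard basis $\{e_i\}$. For matrices $r,p$ over a $*$-algebra we write $\bar r=(r_{ij}^*)$, $r^*=(r_{ji}^*)$, $\chi(r)=\sum r_{ii}$ and $r\otimes p=\sum e_{ij}\otimes e_{kl}\otimes r_{ij}p_{kl}$. The space of scalar matrices $T$ with $Tr=pT$ is denoted $Mor(r,p)$.

\medskip

{\em (B) Peter-Weyl theory} \cite{wo1}. Let $(G,u)$ be a compact matrix quantum group, $G_s$ the $*$-algebra generated by the $u_{ij}$, and $h$ the Haar measure. Representations are completely reducible, and each irreducible one occurs in a tensor product of copies of $u,\bar u$. The irreducible characters are orthonormal for $h$, and $h$ vanishes on the coefficients of the nontrivial irreducible representations. The image of $G$ in the GNS representation of $h$ is $G_{red}=G/\{a\mid h(aa^*)=0\}$.

\medskip

{\em (C) Completions} (\cite{dko}, or Theorem 1.6.7 in \cite{ntu}). A Hopf $*$-algebra generated by the coefficients of finite dimensional unitary corepresentations embeds into its enveloping $C^*$-algebra. This basic fact also underlies the duality theorem, see \cite{mal}. For our algebras we reprove it in the final remark.

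\medskip

{\em (D) Free products} \cite{wan}. The Haar measure $\tau$ of $C(\mathbb T)*_{red}A_o(F)$ is faithful, and is the free product of the two Haar measures. Thus $\tau$ vanishes on any nonempty product of elements of integral $0$ taken alternately from the two factors.

\medskip

{\em (E) Circular variables} \cite{vdn}. A variable $c$ is circular when $(c+c^*)/\sqrt2$ and $-i(c-c^*)/\sqrt2$ are free, each having the law $\frac2\pi\sqrt{1-t^2}\,dt$ on $[-1,1]$. Let $S(f)$ be the creation operators on a full Fock space. If $f,f'$ are orthonormal, then $(S(f)+S(f)^*)/2$ and $(S(f')+S(f')^*)/2$ are free and have this law, for the vacuum state (Theorem 2.6.2 in \cite{vdn}).

\section{Construction of linear forms}

In this section and the next one $G$ is either $A_u(F)$ or $A_o(F)$. The second case is needed only for Theorem 1 (4), and the proofs are the same. We use an alphabet $\Sigma$ with an involution $s\to\bar s$, and matrices $u^s,F_s$ for $s\in\Sigma$:

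\medskip

-- for $A_u(F)$: $\Sigma=\{\alpha,\beta\}$, $\bar\alpha=\beta$, $u^\alpha=u$, $u^\beta=F\bar uF^{-1}$, $F_\alpha=F$, $F_\beta=\bar F^{-1}$.

-- for $A_o(F)$: $\Sigma=\{\gamma\}$, $\bar\gamma=\gamma$, $u^\gamma=v$, $F_\gamma=F$.

\medskip

In both cases $F_{\bar s}\bar F_s$ is a scalar, and:
\begin{equation}\label{conj}
u^{\bar s}F_s=F_s\overline{u^s}\tag{a}
\end{equation}

Let $\mathcal A$ be the free unital algebra on the symbols $u^s_{ij}$, with the involution determined by (\ref{conj}). Let $J=J^*$ be the ideal generated by the entries of the matrices $u^s(u^s)^*-1$ and $(u^s)^*u^s-1$. By definition, $G$ is the enveloping $C^*$-algebra of $\mathcal A/J$.

To a word $w=s_1\ldots s_k$ we associate its own copy $H_w$ of $H^{\otimes k}$, and the matrix $u^w=u^{s_1}\otimes\ldots\otimes u^{s_k}$ acting on it, with $H_e=\mathbb C$ and $u^e=1$. We set:
$$E_s=\sum_ie_i\otimes F_se_i\in H_{s\bar s}$$

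We regard $E_s$ as a map $\mathbb C\to H_{s\bar s}$. Its adjoint is the nondegenerate bilinear form $E_s^*(\xi\otimes\eta)=\eta^t\bar F_s\xi$.

\begin{definition}
An insertion is a map of the following type, with $a,b$ words and $s\in\Sigma$:
$$V=Id_{H_a}\otimes E_s\otimes Id_{H_b}:H_{ab}\to H_{as\bar sb}$$
We let $K_x\subset H_x$ be the space of vectors killed by $V^*$, for all insertions $V$ with target $H_x$.
\end{definition}

We need two computations:

\begin{lemma}
With the above notations:
\begin{enumerate}
\item $J$ is generated by the entries of $R_s=u^{s\bar s}E_s-E_s$ and $R_s'=E_s^*u^{s\bar s}-E_s^*$, for $s\in\Sigma$.

\item Let $V,V'$ be insertions with the same target. Then $V^*V'$ is either a multiple of the identity of some $H_w$, or of the form $U'U^*$ with $U,U'$ insertions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{conj}) and its conjugate $\bar F_su^s=\overline{u^{\bar s}}\bar F_s$ we have:
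\begin{align*}
(R_s)_{ik}&=\sum_{j,l}u^s_{ij}u^{\bar s}_{kl}(F_s)_{lj}-(F_s)_{ki}=\big[(u^s(u^s)^*-1)F_s^t\big]_{ik}\\
(R_s')_{jl}&=\sum_{i,k}(\bar F_s)_{ki}u^s_{ij}u^{\bar s}_{kl}-(\bar F_s)_{lj}=\big[F_s^*((u^{\bar s})^*u^{\bar s}-1)\big]_{jl}
\end{align*}
This gives the result, since $F_s$ is invertible.

(2) Each of $V,V'$ fills two adjacent positions of the target word. If the two pairs are equal, then $V^*V'=\|E_s\|^2Id$. If they share one position, then they cover a subword $s\bar ss$, and both sources are obtained by replacing this subword with $s$. On this letter $V^*V'$ acts as the scalar $(E_s^*\otimes Id)(Id\otimes E_{\bar s})=F_{\bar s}\bar F_s$, or as its adjoint. If the pairs are disjoint, then removing one and inserting the other can be done in either order.
\end{proof}

The linear forms on $G_s$ can now be read from the relations:

\begin{lemma}
Let $P_w\in B(H_w)$ be self-adjoint operators, one for each word, such that $P_wV=VP_{w'}$ for every insertion $V:H_{w'}\to H_w$. Then there is a linear form $\phi$ on $G_s$ with $(Id\otimes\phi)u^w=P_w$ for all $w$.
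\end{lemma}

\begin{proof}
We first recall why $G_s=\mathcal A/J$. The antimultiplicative linear map $\kappa:\mathcal A\to\mathcal A$ given by $u^s\to(u^s)^*$ sends $R_s,R_s'$ to $(R_s')^*,R_s^*$, so it preserves $J$. It is an antipode for the usual comultiplication and counit of $\mathcal A/J$, and so (C) applies.

The entries of the matrices $u^w$ are exactly the monomials of $\mathcal A$, so the formula in the statement defines a linear form $\phi$ on $\mathcal A$. By Lemma 1 (1), $J$ is linearly spanned by the entries of the matrices $u^a\otimes R_s\otimes u^b$ and $u^a\otimes R_s'\otimes u^b$. These are the matrices
$$u^wV-Vu^{w'}\quad,\quad V^*u^w-u^{w'}V^*$$
with $V:H_{w'}\to H_w$ an insertion. Now $Id\otimes\phi$ sends the first one to $P_wV-VP_{w'}=0$, and the second one to the adjoint of this operator. Thus $\phi(J)=0$.
\end{proof}

From now on the $u^w$ are regarded as unitary representations of $G$. The two matrices displayed above vanish over $G$, so the insertions and their adjoints are intertwiners. Hence $K_x$ is invariant under $u^x$, and {\em we define $r_x$ to be the restriction of $u^x$ to $K_x$}.

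Here is the main step:

\begin{proposition}
Let $L$ be any subspace of $K_x$, with orthogonal projection $p_L\in B(K_x)$. There is a linear form $\phi_L$ on $G_s$ such that:
$$(Id\otimes\phi_L)r_x=p_L\quad,\quad(Id\otimes\phi_L)r_y=0\ \text{ for }y\neq x$$
\end{proposition}

\begin{proof}
Consider the vectors $V_1\ldots V_k\xi$, where $\xi\in L$, $k\geq0$, and the $V_i$ are composable insertions. Let $N_w$ be the span of those which lie in $H_w$, and let $P_w$ be the orthogonal projection onto $N_w$. We claim that for any insertion $V:H_{w'}\to H_w$ we have:
$$VN_{w'}\subset N_w\quad,\quad V^*N_w\subset N_{w'}$$

The first inclusion holds by construction. For the second one we prove that $V^*V_1\ldots V_k\xi\in N_{w'}$, by induction on $k$. At $k=0$ we have $V^*\xi=0$, since $\xi\in K_x$. For $k\geq1$, Lemma 1 (2) shows that our vector is either a multiple of $V_2\ldots V_k\xi$, or of the form $U'(U^*V_2\ldots V_k\xi)$. In the latter case we use the induction hypothesis, and then the first inclusion.

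Thus $V$ maps $N_{w'}$ into $N_w$ and $N_{w'}^\perp$ into $N_w^\perp$, which means that $P_wV=VP_{w'}$. Let $\phi_L$ be the form given by Lemma 2, so that $(Id\otimes\phi_L)r_y$ is the restriction of $P_y$ to $K_y$. Insertions increase the length, so $N_x=L$. For $y\neq x$ the space $N_y$ is spanned by vectors in the ranges of insertions, and so is orthogonal to $K_y$.
\end{proof}

\section{The irreducible representations}

\begin{proposition}
The $r_x$ are nonzero, irreducible and pairwise inequivalent.
\end{proposition}

\begin{proof}
Let $x=s_1\ldots s_k$. We choose nonzero vectors $\xi_1,\ldots,\xi_k\in H$, one after the other, such that $E_{s_i}^*(\xi_i\otimes\xi_{i+1})=0$. This is possible because each step imposes one linear condition, and $n\geq2$. Then $\xi_1\otimes\ldots\otimes\xi_k$ is a nonzero vector of $K_x$.

Now let $T\in Mor(r_x,r_y)$, and apply $Id\otimes\phi_L$ to $Tr_x=r_yT$. If $y\neq x$, the choice $L=K_x$ gives $T=0$. If $y=x$ we get $Tp_L=p_LT$ for every $L\subset K_x$, so $T$ is a scalar.
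\end{proof}

To see that the list is complete, we tensor by one letter:

\begin{proposition}
For any letter $s$ and any word $x$ we have:
\begin{equation}\label{letter}
u^s\otimes r_x=\begin{cases}r_{sx}+r_y&\text{if }x=\bar sy\\ r_{sx}&\text{if $x$ does not begin with $\bar s$}\end{cases}\tag{b}
\end{equation}
Each $u^w$ is the sum of $r_w$ and of representations $r_x$ with $l(x)<l(w)$, and each irreducible representation of $G$ is equivalent to some $r_x$.
\end{proposition}

\begin{proof}
If $x$ does not begin with $\bar s$, no insertion with target $H_{sx}$ involves the first position, so $K_{sx}=H\otimes K_x$. If $x=\bar sy$, then $K_x\subset H\otimes K_y$, so $E_s^*\otimes Id$ restricts to an intertwiner
$$C:H\otimes K_x\to K_y$$
whose kernel is $K_{sx}$. We have $C\neq0$, because $K_x\neq0$ and $E_s^*$ is nondegenerate. By Proposition 2, $CC^*$ is a nonzero scalar. Thus $C^*$ identifies $K_y$ with the orthogonal complement of $K_{sx}$, which proves (\ref{letter}).

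The assertion on $u^w$ follows by induction on $l(w)$, and the last one follows from (B).
\end{proof}

\section{Proof of the theorem}

We return to $A_u(F)$. Propositions 2 and 3 label its irreducible representations by $\mathbb N*\mathbb N$, with $r_e=1$, $r_\alpha=u$, and $r_\beta=F\bar uF^{-1}$ equivalent to $\bar u$. The characters $\chi_x=\chi(r_x)$ therefore form an orthonormal basis of the algebra $A_u(F)_{central}$ generated by all the characters.

\begin{proof}(of Theorem 1 (1), (2), (3)) For a word $a$, let $S_a$ be the isometry $\chi_y\to\chi_{ay}$ of $A_u(F)_{central}$. Its adjoint sends $\chi_{ab}$ to $\chi_b$, and kills $\chi_y$ if $y$ does not begin with $a$. Let $M_x$ be the left multiplication by $\chi_x$. Formula (\ref{letter}) says that, for $s\in\{\alpha,\beta\}$:
$$M_s=S_s+S_{\bar s}^*$$

(1) The fusion rules amount to the equality $M_x=W_x$, where:
$$W_x=\sum_{x=ag}S_aS_{\bar g}^*$$

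The product $S_sW_x$ consists of all the terms of $W_{sx}$ except for $S_{\overline{sx}}^*$. In $S_{\bar s}^*W_x$, the term with $a=e$ is this missing one. The terms with $a\neq e$ add up to $W_y$ if $x=\bar sy$, and vanish otherwise. Thus $M_sW_x$ equals $W_{sx}+W_y$ if $x=\bar sy$, and equals $W_{sx}$ otherwise. By (\ref{letter}) the $M_x$ satisfy the same recursion, and $M_e=W_e=Id$, so $M_x=W_x$ for all $x$.

In particular $h(\chi_x\chi_{\bar x})=1$. Since $\chi_x^*$ is the character of the irreducible representation $\bar r_x$, orthonormality gives $\bar r_x=r_{\bar x}$.

(2) The monomials in $\chi(u),\chi(u)^*$ are the elements $\chi(u^w)$. By Proposition 3, $\chi(u^w)-\chi_w$ is a combination of the $\chi_x$ with $l(x)<l(w)$. So these monomials form a basis of $A_u(F)_{central}$.

(3) The completion of $A_u(F)_{central}$ is the full Fock space over $\mathbb C^2$, with vacuum $\chi_e=1$ and creation operators $S(f)=f_1S_\alpha+f_2S_\beta$. The $*$-moments of $\chi(u)/2$ for $h$ are the vacuum $*$-moments of $c=M_\alpha/2=(S_\alpha+S_\beta^*)/2$. For the orthonormal vectors $f=(1,1)/\sqrt2$ and $f'=(-i,i)/\sqrt2$ we have:
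$$\frac{c+c^*}{\sqrt2}=\frac{S(f)+S(f)^*}{2}\quad,\quad\frac{-i(c-c^*)}{\sqrt2}=\frac{S(f')+S(f')^*}{2}$$
So $c$ is circular, by (E).
\end{proof}

\begin{proof}(of Theorem 1 (4)) The matrices $zv$ and $F\,\overline{zv}\,F^{-1}=vz^{-1}$ are unitary, so we have a $*$-morphism:
$$\Phi:A_u(F)\to C(\mathbb T)*_{red}A_o(F)\quad,\quad u^\alpha\to zv\quad,\quad u^\beta\to vz^{-1}$$

It is enough to prove that $\tau\Phi=h$, since the faithfulness of $\tau$ then gives $\ker\Phi=\{a\mid h(aa^*)=0\}$. The coefficients of the $r_x$ span a dense subspace, so we must check that $\tau\Phi$ vanishes on them when $x\neq e$.

Assume first that $x$ is alternating, of length $k\geq1$. Since $F\bar F$ is a scalar, the vectors $E_\alpha,E_\beta,E_\gamma$ are proportional, so $K_x$ and $K_{\gamma^k}$ are the same subspace of $H^{\otimes k}$. In $(Id\otimes\Phi)u^x$ the inner factors $z^{-1}z$ cancel, and we get:
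$$(Id\otimes\Phi)r_x=z^p\,r_{\gamma^k}\,z^{-q}$$
Here $p=1$ if $x$ begins with $\alpha$, $q=1$ if $x$ ends with $\beta$, and these exponents are $0$ otherwise. By Proposition 2 for $A_o(F)$, the representation $r_{\gamma^k}$ is irreducible and nontrivial, so its coefficients have integral $0$.

In general, we cut $x$ between any two equal consecutive letters. This gives $x=x_1\ldots x_m$ with the $x_i$ alternating and nonempty, and $r_x=r_{x_1}\otimes\ldots\otimes r_{x_m}$, because no insertion crosses a cut. By the above formula a cut $\alpha|\alpha$ contributes a factor $z$, and a cut $\beta|\beta$ contributes a factor $z^{-1}$. So the entries of $(Id\otimes\Phi)r_x$ are of the form
$$z^pa_1z^{\pm1}a_2\ldots z^{\pm1}a_mz^{-q}$$
with $a_i\in A_o(F)$ of integral $0$. By (D), $\tau$ vanishes on these products.
\end{proof}

{\bf Remark.} The use of (C) is only a convenience. Without it, sections 2 and 3 still apply to $\mathcal A/J$ in place of $G_s$. They show that $Mor(r_x,r_y)=\delta_{xy}\mathbb C$, and that the coefficients of the $r_x$ span $\mathcal A/J$. Let $\phi$ be the form constructed in Proposition 1 for $L=K_e=\mathbb C$. Then $N_w$ consists of fixed vectors of $u^w$, and $\phi(1)=1$, so $(Id\otimes\phi)u^w$ is the orthogonal projection onto the space of all fixed vectors.

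By (\ref{conj}), $\overline{u^y}$ is equivalent to $u^{\bar y}$. So for some invertible $Q$ the matrix $Q\bar r_yQ^{-1}$ is a restriction of $u^{\bar y}$, written in an orthonormal basis. A vector $\sum T_{ik}e_i\otimes Qe_k$ is fixed by $r_x\otimes Q\bar r_yQ^{-1}$ exactly when $r_xTr_y^*=T$, that is, when $T\in\delta_{xy}\mathbb C$. Writing out the projection onto these vectors, we get:
$$\phi\big((r_x)_{ij}(r_y)_{kl}^*\big)=\delta_{xy}\delta_{ik}\frac{(Q^*Q)_{jl}}{Tr(Q^*Q)}$$

Thus $\phi(aa^*)>0$ for $a\neq0$. The GNS representation of $\phi$ is therefore faithful on $\mathcal A/J$, and it is by bounded operators since the $u^s$ are unitary. This is (C) for our algebras.

\end{document}
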